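\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title[Random groups, edge counts and barycenters]{Random groups, edge counts and barycenters in $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Dru\c{t}u and Mackay that random triangular groups above density $1/3$ have fixed point properties for affine actions on $L^p$-spaces, and on spaces close to these, for $p$ in an interval that grows with the number $m$ of generators. The proof gives an interval of the optimal order $\log m$, first obtained by Oppenheim, and needs a Lipschitz bound only for the generators. It also applies to Gromov's density model.

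The fixed point is found by repeatedly replacing a vector with the barycenter of its images under the generators. Convergence follows from counting edges in two random bipartite graphs by means of Chernoff's inequality. No links or eigenvalues are used.
\end{abstract}

\maketitle

\section{Introduction}

A countable group has Kazhdan's property (T) exactly when each of its affine isometric actions on a Hilbert space fixes a point. Asking the same of $L^p$-spaces gives property $FL^p$ \cite{BFGM}. For large $p$ this is more restrictive: an infinite hyperbolic group fails it once $p$ exceeds the conformal dimension of its boundary \cite{Bou16}. Dru\c{t}u and Mackay \cite{DM} showed that random hyperbolic groups nevertheless satisfy it for larger and larger $p$. In this paper we prove their theorem from first principles.

We work with the following class of real Banach spaces.

\begin{definition}\label{def:rep}
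Let $p\geq 2$ and $K\geq 1$. A Banach space $V$ is \emph{$K$-representable in $L^p$} if every finite dimensional subspace $U\subset V$ admits a linear map $\Phi$ into some real space $L^p(\nu)$ with $\|u\|\leq\|\Phi u\|_p\leq K\|u\|$ for all $u\in U$.
\end{definition}

The results of \cite{DM} are phrased in terms of a property $FL^p_\Lambda$. A group has this property if it fixes a point whenever it acts by affine isometries on a Banach space in which every finite dimensional subspace lies in a subspace $\Lambda$-bi-Lipschitz equivalent to an $L^p$-space. In particular, $FL^p_\Lambda$ implies $FL^p$.

\begin{remark}\label{rmk:rep}
Such a space is $\Lambda^2$-representable in $L^p$. This is clear if the equivalences are linear. If one allows non-linear equivalences, recall that a Lipschitz map from a finite dimensional space to a reflexive space is differentiable almost everywhere \cite[Theorem 6.42]{BeLi}; any derivative of the restriction to $U$ is a linear $\Lambda$-bi-Lipschitz embedding. Complex scalars are covered too, since $f\mapsto \mathrm{Re}(e^{i\theta}f)$ embeds a complex $L^p(\nu)$ in the real space $L^p(\nu\times d\theta)$, isometrically up to a constant factor.
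\end{remark}

\subsection{Fixed points for random groups}

\begin{definition}
Let $S$ be a set of $m$ generators. A group $\Gamma=\langle S\,|\,R\rangle$ in the \emph{binomial triangular model} $\Gamma(m,\rho)$ is obtained by putting each cyclically reduced word of length $3$ in $R$ independently with probability $\rho=\rho(m)$. In the \emph{triangular density model} $\cM(m,d)$, where $d\in(0,1)$, the set $R$ is instead uniform among the sets of $(2m-1)^{3d}$ such words (rounded to an integer). A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $m\to\infty$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m\geq 12$, and suppose that $D=\rho m^2\geq 50\log m$. With probability at least $1-8/m$, a group $\Gamma\in\Gamma(m,\rho)$ has the following property. Whenever $p\geq 2$ and $K,L\geq 1$ satisfy
\[
 250\,KL\leq D^{1/(2p)},
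\]
every affine action of $\Gamma$ on a Banach space $K$-representable in $L^p$, in which the elements of $S$ act as $L$-Lipschitz maps, has a fixed point.
\end{theorem}

\begin{corollary}\label{cor:main}
In each of the cases below, a.a.s.\ the following holds for all $p\in[2,p_0]$: the random group has $FL^p_{\sqrt2}$, and all its affine actions on $L^p$-spaces with $2$-Lipschitz generators have fixed points.
\begin{itemize}
\item[(a)] The model is $\Gamma(m,\rho)$ with $\rho m^2\geq 50\log m$, and $p_0=\frac1{13}\log(\rho m^2)$. In particular, if $\rho\geq m^\delta/m^2$ for some $\delta>0$, one can take $p_0=\frac{\delta}{13}\log m$.
\item[(b)] The model is $\cM(m,d)$ with $d>1/3$, and $p_0=\frac{3d-1}{14}\log m$.
\end{itemize}
\end{corollary}

The main theorem of Dru\c{t}u and Mackay \cite[Theorem 1.6]{DM} states that for $\rho\geq m^\delta/m^2$, a.a.s.\ property $FL^p_\Lambda$ holds with $\Lambda=(2-2\varepsilon)^{1/(2p)}$ for all $2\leq p\leq C(\log m/\log\log m)^{1/2}$. As $\Lambda\leq\sqrt2$, this is contained in case (a). So is its extension to $\rho\geq C\log m/m^2$ \cite[Theorem 9.4]{DM}, while case (b) contains \cite[Corollary 1.7]{DM}.

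The same method works in the \emph{Gromov density model} $\cD(k,l,d)$. Here the number $k\geq 2$ of generators is fixed, the relators form a uniformly random set of $(2k-1)^{dl}$ cyclically reduced words of length $l$, and $l\to\infty$.

\begin{theorem}\label{thm:gromov}
For $k\geq2$ and $d\in(1/3,1)$ there is $\kappa>0$ such that a.a.s.\ $\Gamma\in\cD(k,l,d)$ has the following property. Whenever $p\geq2$ and $K,L\geq1$ satisfy $p\log(KLl)\leq\kappa l$, every uniformly $L$-Lipschitz affine action of $\Gamma$ on a Banach space $K$-representable in $L^p$ has a fixed point.
\end{theorem}

This contains \cite[Theorem 1.11]{DM}, where $p$ is fixed and $k\geq 10\cdot 2^p$.

\subsection{Conformal dimension}

For $1/3<d<1/2$ a group in $\cM(m,d)$ is a.a.s.\ infinite and hyperbolic \cite{Zuk}. By the theorem of Bourdon mentioned above, Corollary~\ref{cor:main}(b) shows that the conformal dimension of its boundary is at least $\frac{3d-1}{14}\log m$. It is also $O(\log m)$ by \cite[Proposition 10.6]{DM}, so at these densities the order of $p_0$ cannot be improved. This sharp order is due to Oppenheim \cite{Opp23a}.

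\subsection{Random graphs and barycenters}

The proof of Theorem~\ref{thm:main} uses only the relators $abc^{-1}$ with $a,b,c\in S$. Take a vector $v$, and let $\bar v$ be the barycenter of the points $sv$, $s\in S$. For a given $a$, the relations $ab=c$ say that $a$ carries a random sample of about $D$ points $bv$ to a random sample of points $cv$. For most $a$ both samples have barycenter close to $\bar v$, so the affine map $a$ almost fixes $\bar v$. Iterating $v\mapsto\bar v$ then produces a fixed point.

Since the action depends on the relators, the sampling error has to be controlled for all families of vectors at once. We do this in the following setting.

\begin{definition}\label{def:triples}
Let $I$ be a set with $n$ elements. Let $\Omega\subset I^3$ contain, for each $a\in I$, all but at most $2n$ of the triples with first entry $a$. Let $\cR\subset\Omega$ contain each triple of $\Omega$ independently with probability $\rho$, and put $D=\rho n^2$. The matrices
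\[
 N_1(a,b)=|\{c:(a,b,c)\in\cR\}|,\qquad N_2(a,c)=|\{b:(a,b,c)\in\cR\}|
\]
describe two random bipartite multigraphs. They have the same row sums, which we denote by $\val(a)$. We set $T_i=N_i-\frac DnJ$, where $J$ is the all-ones matrix.
\end{definition}

\begin{theorem}\label{thm:graphs}
If $n\geq12$ and $D\geq50\log n$, then with probability at least $1-8/n$, for all $a\in I$, $i\in\{1,2\}$ and $p\geq2$,
\begin{equation}\label{eq:good}
 \val(a)\geq D/2\qquad\text{and}\qquad \|T_i\|_{p\to p}\leq 13\,D^{1-1/(2p)}.
\end{equation}
\end{theorem}

\subsection{Earlier proofs and related results}

The existing proofs in the triangular model follow \.Zuk's work on property (T) \cite{Zuk} in studying the link of a vertex of the Cayley complex. Dru\c{t}u and Mackay bound the first eigenvalue of its $p$-Laplacian and apply a criterion of Bourdon \cite{Bou12}. (We neither use nor reprove that eigenvalue bound.) De Laat and de la Salle \cite{LS} showed that a two-sided spectral gap for the ordinary Laplacian is enough, and reached $p$ of order $(\log m)^{1/2}$.

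The simplest proof known to us is that of Oppenheim \cite{Opp23a}, who reaches order $\log m$ with a better constant than ours. It has three ingredients: a version of Garland's cohomological method for reflexive spaces; the spectral gap of the link, obtained in \cite{LS} from spectral estimates for Erd\H{o}s--R\'enyi graphs; and complex interpolation. Here the first is replaced by the identity \eqref{eq:identity}, the second by a union bound, and the third by an integration over level sets. A union bound is enough because we ask for less. At $p=2$, Theorem~\ref{thm:graphs} gives only $O(D^{3/4})$ in place of the optimal $O(D^{1/2})$, but any power saving serves our purpose.

The papers \cite{LS,Opp23a} also treat uniformly curved spaces, which we do not. In the Gromov model, Oppenheim obtains $p$ of order $l$ when $d>1/3$ and $3$ divides $l$ \cite{Opp23b}, and $p$ of order $(l/\log l)^{1/2}$ when $d>1/4$ \cite{Opp26}. Theorem~\ref{thm:gromov} is included for the brevity of its proof.

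Several ideas below are borrowed. Fixed points are found by iterated averaging in \cite{Gro,Opp14,LS}, and in \cite{Opp17} with norm bounds on the generators only. The smallness of an averaging operator on vector valued functions is the hypothesis used in \cite{LS,Opp23a}. Proposition~\ref{prop:edges} is a weak form of the edge density estimates in the Kahn--Szemer\'edi method \cite{FKS}. Proposition~\ref{prop:levels} is an $\ell^p$ variant of the converse to the expander mixing lemma of Bilu and Linial \cite[Lemma 3.3]{BiLi}, proved in the manner of restricted weak type interpolation \cite{SW}. Constraining the end letters of subwords, as in Section~\ref{sec:gromov}, is a device of Kotowski and Kotowski \cite{KK}.

\subsection{Plan of the paper}

Theorem~\ref{thm:graphs} is proved in Section~\ref{sec:graphs}, and turned into an estimate on barycenters in Section~\ref{sec:bary}. Section~\ref{sec:tri} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:gromov}, which is not needed for these, deals with the Gromov model.

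\subsection{Notation}

On $\R^I$ we use the standard inner product and $\ell^p$-norms, and $\|T\|_{p\to p}$ is the corresponding operator norm. The indicator of $X\subset I$ is $\one_X$. For a family $x=(x_a)_{a\in I}$ in a Banach space $V$ we write
\[
 \bar x=\frac1n\sum_{a}x_a,\qquad \|x\|_{p,V}=\Big(\frac1n\sum_a\|x_a\|^p\Big)^{1/p},
\]
and $x-v$ stands for the family $(x_a-v)_a$. Logarithms are natural.

\section{Bounding $\ell^p$-norms for random graphs}\label{sec:graphs}

Theorem~\ref{thm:graphs} follows from two statements, one probabilistic and one deterministic.

\begin{proposition}\label{prop:edges}
If $n\geq12$ and $D\geq50\log n$, then with probability at least $1-8/n$ we have $\val(a)\geq D/2$ for all $a\in I$, and for $i=1,2$ and all $X,Y\subset I$,
\[
 |\langle T_i\one_Y,\one_X\rangle|\leq\min\big\{2D|X|,\ 2D|Y|,\ 5\sqrt D\,(|X|+|Y|)\big\}.
\]
\end{proposition}

\begin{proposition}\label{prop:levels}
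Let $0<\epsilon\leq1$, and let $T$ be a real $I\times I$ matrix such that
\[
 |\langle T\one_Y,\one_X\rangle|\leq\min\big\{|X|,\ |Y|,\ \epsilon(|X|+|Y|)\big\}
 \quad\text{for all }X,Y\subset I.
\]
Then $\|T\|_{p\to p}\leq4\epsilon^{1/p}$ for every $p\geq2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
On the event of Proposition~\ref{prop:edges}, apply Proposition~\ref{prop:levels} to $T_i/(2D)$ with $\epsilon=5/(2\sqrt D)$. This gives $\|T_i\|_{p\to p}\leq 8(5/2)^{1/p}D^{1-1/(2p)}$, and $8\sqrt{5/2}<13$.
\end{proof}

\subsection{Bounding edge counts}

We recall Chernoff's inequality (compare \cite[Theorem 2.1]{JLR}) in a convenient form.

\begin{lemma}\label{lem:chernoff}
If $Z$ is a binomial random variable with $\bE Z\leq\mu$, where $\mu>0$, then $\bP(|Z-\bE Z|\geq t)\leq2(1+t/\mu)^{-t/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
For $\theta\geq0$ we have $\bE e^{\pm\theta(Z-\bE Z)}\leq\exp(\mu(e^\theta-1-\theta))$. Take $\theta=\log(1+t/\mu)$. By Markov's inequality each tail has probability at most $\exp(t-\mu\theta-t\theta)$. Since $\log(1+x)\geq2x/(2+x)$ for $x\geq0$, we have $t\leq\mu\theta+t\theta/2$, so this is at most $e^{-t\theta/2}$.
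\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
Let $e(X,Y)=\langle N_i\one_Y,\one_X\rangle$. This is the number of triples of $\cR$ in $X\times Y\times I$ if $i=1$, and in $X\times I\times Y$ if $i=2$. It is therefore binomial, and
\begin{equation}\label{eq:bias}
 0\leq\frac{D|X||Y|}n-\bE\, e(X,Y)\leq2n\rho|X|\leq2\sqrt D\,|X|,
\end{equation}
because $n\rho=\sqrt{\rho D}\leq\sqrt D$. Note that $\langle T_i\one_Y,\one_X\rangle=e(X,Y)-D|X||Y|/n$.

\emph{Degrees.} The $n$ common row sums and the $2n$ column sums of $N_1$ and $N_2$ are binomial with mean at most $D$. By Lemma~\ref{lem:chernoff}, each is within $D/3$ of its mean except with probability $2(4/3)^{-D/6}\leq2/n^2$. The row sums have mean at least $(1-2/n)D\geq5D/6$. So, outside an event of probability $6/n$, all row sums are at least $D/2$ and all row and column sums are at most $2D$. Then $e(X,Y)$ and $D|X||Y|/n$ both lie between $0$ and $2D\min\{|X|,|Y|\}$, which gives the first two bounds.

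\emph{Pairs of sets.} Fix $i$, let $1\leq j\leq2n$, and put $u=2n/j$. The number of pairs $(X,Y)$ with $|X|+|Y|=j$ is
\[
 \binom{2n}{j}\leq(eu)^j\leq(1+u)^{2j}.
\]
For each of them $\bE\, e(X,Y)\leq Dj^2/(4n)\leq Dj/u$, so Lemma~\ref{lem:chernoff} gives
\[
 \bP\Big(|e(X,Y)-\bE\, e(X,Y)|\geq3\sqrt D\,j\Big)
 \leq2\Big(1+\frac{3u}{\sqrt D}\Big)^{-3\sqrt Dj/2}\leq2(1+u)^{-9j/2}.
\]
The last step uses $1+\alpha u\geq(1+u)^\alpha$ for $\alpha=3/\sqrt D\leq1$. As $(1+u)^j\geq uj=2n$, the probability that such a deviation occurs for some pair of total size $j$ is at most $2(1+u)^{-2j}\leq2(2n)^{-2}$. Summing over $j$ and $i$ gives $2/n$. Outside this event, the third bound follows from \eqref{eq:bias}.
\end{proof}

\subsection{Bounds on sets suffice}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
Let $q=p/(p-1)$, so that $(p-1)(q-1)=1$, and let $\eta=\epsilon^{1/p}$. Consider first non-negative $f,g\in\R^I$, with level sets $Y_s=\{f>s\}$ and $X_t=\{g>t\}$. Then
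\[
 \langle Tf,g\rangle=\int_0^\infty\!\!\int_0^\infty\langle T\one_{Y_s},\one_{X_t}\rangle\,ds\,dt.
\]
Put
\[
 F=\int_0^\infty s^{p-1}|Y_s|\,ds=\frac{\|f\|_p^p}p,\qquad
 G=\int_0^\infty t^{q-1}|X_t|\,dt=\frac{\|g\|_q^q}q.
\]
We cover the quadrant by three regions, and use one of the three bounds on each.
\begin{itemize}
\item Where $t\leq\eta s^{p-1}$, the bound $|Y_s|$ contributes at most $\eta F$.
\item Where $s\leq\eta t^{q-1}$, the bound $|X_t|$ contributes at most $\eta G$.
\item Elsewhere $s<(t/\eta)^{q-1}$ and $t<(s/\eta)^{p-1}$, so the bound $\epsilon(|X_t|+|Y_s|)$ contributes at most $\epsilon\eta^{1-q}G+\epsilon\eta^{1-p}F$.
\end{itemize}
Since $\epsilon\eta^{1-q}\leq\epsilon\eta^{1-p}=\eta$, we get $|\langle Tf,g\rangle|\leq2\eta(F+G)$.

For arbitrary $f,g$ with $\|f\|_p=\|g\|_q=1$, split both into positive and negative parts and add the four resulting estimates. This gives $|\langle Tf,g\rangle|\leq4\eta(\frac1p+\frac1q)=4\eta$.
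\end{proof}

\section{Application to barycenters}\label{sec:bary}

The next proposition says that affine maps which match up two families of points according to $\cR$ almost match up their barycenters.

\begin{proposition}\label{prop:bary}
Suppose that $\cR\subset I^3$ satisfies \eqref{eq:good}, and that $V$ is $K$-representable in $L^p$. Let $\alpha_a:V\to V$, $a\in I$, be $L$-Lipschitz affine maps, and let $x,y\in V^I$ satisfy $\alpha_a(x_b)=y_c$ for all $(a,b,c)\in\cR$. Then
\[
 \big\|(\alpha_a(\bar x)-\bar y)_a\big\|_{p,V}
 \leq\frac{26K}{D^{1/(2p)}}\Big(L\|x-\bar x\|_{p,V}+\|y-\bar y\|_{p,V}\Big).
\]
\end{proposition}

\begin{proof}
A real matrix $T$ acts on $z\in V^I$ by $(Tz)_a=\sum_bT(a,b)z_b$, and
\begin{equation}\label{eq:vector}
 \|Tz\|_{p,V}\leq K\|T\|_{p\to p}\|z\|_{p,V}.
\end{equation}
Indeed, if $\Phi$ embeds the span of the $z_b$ in $L^p(\nu)$ as in Definition~\ref{def:rep}, then
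\[
 \sum_a\|(Tz)_a\|^p\leq\int\sum_a\Big|\sum_bT(a,b)\,\Phi z_b\Big|^p d\nu
 \leq\|T\|_{p\to p}^p\int\sum_b|\Phi z_b|^p\,d\nu,
\]
and the last integral is at most $K^p\sum_b\|z_b\|^p$.

Let $\pi_a$ be the linear part of $\alpha_a$. Each $(a,b,c)\in\cR$ gives
\[
 \alpha_a(\bar x)-\bar y=(y_c-\bar y)-\pi_a(x_b-\bar x).
\]
Sum this over the triples of $\cR$ with first entry $a$. As $J(x-\bar x)=J(y-\bar y)=0$, we may write $T_i$ in place of $N_i$ in the result, which is
\begin{equation}\label{eq:identity}
 \val(a)\big(\alpha_a(\bar x)-\bar y\big)=\big(T_2(y-\bar y)\big)_a-\pi_a\big(T_1(x-\bar x)\big)_a.
\end{equation}
Now take norms, and use $\|\pi_a\|\leq L$, \eqref{eq:good} and \eqref{eq:vector}.
\end{proof}

\section{Fixed points in the triangular models}\label{sec:tri}

\subsection{The binomial model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I=S$ and $\Omega=\{(a,b,c)\in S^3:c\neq a,\ c\neq b\}$, which omits $2m-1$ triples for each $a$. The words $abc^{-1}$ with $(a,b,c)\in\Omega$ are distinct and cyclically reduced, so
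\[
 \cR=\{(a,b,c)\in\Omega:abc^{-1}\in R\}
\]
is distributed as in Definition~\ref{def:triples}. By Theorem~\ref{thm:graphs} it satisfies \eqref{eq:good} with probability at least $1-8/m$. Assume that it does, and let $\Gamma$ act on $V$ as in the statement.

For $v\in V$ put
\[
 E(v)=\|(sv-v)_{s\in S}\|_{p,V},\qquad \bar v=\frac1m\sum_{s\in S}sv.
\]
Then $\|\bar v-v\|\leq E(v)$, and hence $\|(sv-\bar v)_s\|_{p,V}\leq2E(v)$. For $(a,b,c)\in\cR$ we have $a(bv)=cv$. Proposition~\ref{prop:bary}, applied with $\alpha_a=a$ and $x_s=y_s=sv$, therefore gives
\[
 E(\bar v)\leq\frac{26K(L+1)}{D^{1/(2p)}}\cdot2E(v)\leq\frac{104KL}{D^{1/(2p)}}E(v)\leq\frac12E(v).
\]
Define $v_0=0$ and $v_{j+1}=\bar v_j$. Then $\|v_{j+1}-v_j\|\leq E(v_j)\leq2^{-j}E(v_0)$, so $(v_j)$ converges. Since $E$ is continuous, it vanishes at the limit, which is thus fixed by every generator.
\end{proof}

\subsection{Monotonicity}

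We pass to the density models by a standard coupling.

\begin{lemma}\label{lem:coupling}
Let $\cW$ be a finite set, $1\leq r\leq|\cW|$ and $\rho=r/(2|\cW|)$. Let $R$ be a uniformly random $r$-element subset of $\cW$, and let $R'$ contain each element of $\cW$ independently with probability $\rho$. These sets can be coupled so that $R'\subset R$ with probability at least $1-2/r$.
\end{lemma}

\begin{proof}
Order $\cW$ uniformly at random, and let $Z$ be an independent binomial variable with parameters $|\cW|$ and $\rho$. Let $R$ consist of the first $r$ elements and $R'$ of the first $Z$. By Chebyshev's inequality, $\bP(Z>r)\leq2/r$.
\end{proof}

If $R'\subset R$, every action of $\langle S\,|\,R\rangle$ is an action of $\langle S\,|\,R'\rangle$ in which the generators act by the same maps. So all our fixed point properties pass from the second group to the first.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
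By Remark~\ref{rmk:rep}, in (a) we only need Theorem~\ref{thm:main} with $KL=2$. Its condition then reads $p\leq\log D/(2\log500)$, and $2\log500<13$.

For (b), apply Lemma~\ref{lem:coupling} to the set $\cW$ of cyclically reduced words of length $3$. We have $|\cW|\leq8m^3$ and $r\geq m^{3d}$ for large $m$, so $\rho m^2\geq m^{3d-1}/16$. Now (b) follows from (a).
\end{proof}

\section{Fixed points in Gromov's density model}\label{sec:gromov}

Here we cut the relators into three pieces. Proposition~\ref{prop:bary} shows that various sets of words of equal length give almost the same barycenter, and from this we deduce a contraction as before.

\begin{proof}[Proof of Theorem~\ref{thm:gromov}]
If $\pi$ is the linear part of the action, the norm $\sup_{g}\|\pi_gv\|$ makes the action isometric and the space $KL$-representable in $L^p$. So we may assume that $L=1$. By Lemma~\ref{lem:coupling} we may also assume that each cyclically reduced word of length $l$ is a relator independently with probability $\rho$, where $\rho\geq\frac18(2k-1)^{(d-1)l}$.

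Let $h$ be the largest even integer with $3h+1\leq l$, and put $n=(2k-1)^{h-3}$ and $D=\rho n^2$. Since $h\geq l/3-3$ and $d>1/3$, there is $\kappa=\kappa(k,d)>0$ such that $D\geq e^{4\kappa l}\geq50\log n$ for large $l$.

\emph{Choice of words.} A letter is a generator or the inverse of one. For any length at least $h$, there are at least $n$ reduced words of that length with prescribed first and last letters. Fix a letter $o$, and for each letter $z$ choose
\begin{itemize}
\item a set $B_z$ of $n$ reduced words of length $h$ that begin with $z$ and end with $o$;
\item for $i\in\{h,h+1\}$, a set $A_{i,z}$ of $n$ reduced words of length $l-h-i$ that begin with $o$ and end with $z$.
\end{itemize}
Let $C=B_o$, and let $\cB$ consist of the sets $B_z$ and the sets $sB_z$, where $s\neq z^{-1}$ is a letter.

Suppose that the words of $B\in\cB$ have length $i$ and do not begin with $z^{-1}$. Then the $n^3$ words $abc$ with $(a,b,c)\in A_{i,z}\times B\times C$ are distinct, cyclically reduced and of length $l$. After indexing the three sets by $I$, the relators among these words form a set $\cR$ as in Definition~\ref{def:triples}, with $\Omega=I^3$. The number of pairs $(B,z)$ depends only on $k$, so a.a.s.\ all these sets $\cR$ satisfy \eqref{eq:good}. Assume that they do.

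\emph{Comparing barycenters.} Let $\Gamma$ act on $V$ by affine isometries. For $v\in V$ and a set $B$ of $n$ words put
\[
 v_B=\frac1n\sum_{b\in B}bv,\qquad M(v)=\max_{s,t\text{ letters}}\|sv-tv\|.
\]
A word of length $2j$ moves $v$ by at most $jM(v)$. Hence $\|wv-w'v\|\leq jM(v)$ for any two words $w,w'$ of length $j$. A relator $abc$ gives $a(bv)=c^{-1}v$, so for $B,i,z$ as above Proposition~\ref{prop:bary} yields
\[
 \big\|(av_B-v_{C^{-1}})_{a\in A_{i,z}}\big\|_{p,V}
 \leq\frac{26K(i+h)}{D^{1/(2p)}}M(v)\leq\frac{M(v)}{12}.
\]
The last step holds for $l\geq312$, because $i+h\leq l$ and $D^{1/(2p)}\geq e^{2\kappa l/p}\geq(Kl)^2$.

If $B,B'\in\cB$ consist of words of the same length, one letter $z$ serves for both, as there are at least four letters. Since $\|av_B-av_{B'}\|=\|v_B-v_{B'}\|$ for every $a$, the triangle inequality gives
\begin{equation}\label{eq:close}
 \|v_B-v_{B'}\|\leq M(v)/6.
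\end{equation}

\emph{Iteration.} Put $v'=v_{B_o}$. Given letters $s,t$, choose a letter $z\notin\{s^{-1},t^{-1}\}$. Then $sv_{B_z}=v_{sB_z}$ and $tv_{B_z}=v_{tB_z}$, so by \eqref{eq:close}
\[
 \|sv'-tv'\|\leq\|v_{B_o}-v_{B_z}\|+\|v_{sB_z}-v_{tB_z}\|+\|v_{B_z}-v_{B_o}\|\leq M(v)/2.
\]
Thus $M(v')\leq M(v)/2$. Also $\|v'-v\|\leq hM(v)$, since $h$ is even. The iterates of $v\mapsto v'$ therefore converge to a point $\xi$ with $M(\xi)=0$. All letters send $\xi$ to one point $\xi'$, and each letter $s$ sends $\xi'=s^{-1}\xi$ back to $\xi$. The midpoint of $\xi$ and $\xi'$ is fixed by $\Gamma$.
\end{proof}

\end{document}
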